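# A short proof of the sharp random Turán theorem for the Fano plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoshen determined the sharp threshold for the property that every largest Fano-free subhypergraph of the random 3-uniform hypergraph is bipartite. We give a short proof. A single double count replaces both the switching algorithm used above the threshold and the rigidity theorem used below it. The proof also removes the assumption $p=o(1)$.

## 1. Introduction

Let $G=G^{(3)}_{n,p}$ contain each triple of $V=[n]$ independently with probability $p$. We identify a hypergraph with its edge set. It is *bipartite* if its vertices can be 2-coloured with no monochromatic edge. The Fano plane is not bipartite, so bipartite hypergraphs are Fano-free. Put
$$\hat p=(448/15)^{1/6}\,n^{-2/3}(\log n)^{1/6}.$$

**Theorem 1.** Fix $\varepsilon>0$.

1. If $(1+\varepsilon)\hat p\le p\le 1$, then with high probability (whp) every largest Fano-free subhypergraph of $G$ is bipartite.
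2. If $n^{-2}\ll p\le(1-\varepsilon)\hat p$, then whp no largest Fano-free subhypergraph of $G$ is bipartite.

### Previous work

The case $p=1$ is due to Füredi and Simonovits [6] and to Keevash and Sudakov [11]. Hoshen [7] proved Theorem 1 for $p=o(1)$. His constant $\Theta_F$ satisfies $\frac5{64}\Theta_F^6=\frac73$, so it equals $(448/15)^{1/6}$. I know of no other proof.

The corresponding problem for graphs was raised by Babai, Simonovits and Spencer [1] and advanced by Brightwell, Panagiotou and Steger [2]. DeMarco and Kahn [4, 5] found the order of the threshold for cliques. The sharp threshold is due to Hoshen and Samotij [8] and to Hoshen, Samotij and Zhukovskii [9]. The proof in [7] adapts [5, 8, 9].

### What is new

The main difficulty is that the relevant cuts depend on $G$ and are too numerous for a union bound. In [7] this is handled by a switching algorithm with four kinds of steps for part 1, and by a separate rigidity theorem for part 2. We replace both with Lemma 4.

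The idea is as follows. Suppose $u$ and $v$ lie on the same side of a nearly maximum cut $A$, and delete $r$ edges $uvw$ inside that side. Then $A$ loses nothing, while every cut separating $u$ from $v$ loses $r$ edges. Each edge can be chosen in about $np/2$ ways and restored in about $n/2$ ways, and restoring it multiplies the probability by about $p$. So "pinning" $u$ to $v$ nearly preserves the measure. By pinning all relevant vertices to two anchor vertices, we make a true maximum cut imitate $A$. Harris's inequality then lets us treat that maximum cut as fixed.

We also use one choice of parameters for all $p\ge(1+\varepsilon)\hat p$. This eliminates the random sparsification and the four parameter regimes of [7], and covers all $p\le1$.

Several ingredients are inherited. The split into high and low degrees and the use of Harris's inequality come from [5, 7, 8]. The second moment scheme in Section 6 comes from [9]. Studying large cuts by adding and deleting edges goes back to [2].

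### Results used

We use the inequalities of Chernoff, Harris and Janson (see [10]). The only other input is the approximate result from which [7] also starts.

**Stability theorem** (Conlon and Gowers [3]; see also [13, Theorem 1.7]). For every $\beta>0$ there are $C_0,\zeta>0$ such that, if $p\ge C_0n^{-2/3}$, then whp every Fano-free $H\subseteq G$ with $|H|\ge(\frac34-\zeta)\binom n3p$ can be made bipartite by deleting at most $\beta n^3p$ edges.

### Conventions

We may assume $\varepsilon\le1/2$. Fix $\delta\in(0,1/40]$ sufficiently small in terms of $\varepsilon$, and put
$$\gamma=n^{-2\delta},\qquad x=np^2,\qquad \lambda=\tfrac5{64}n^4p^6=\tfrac5{64}nx^3 .$$
Thus $\lambda=\frac73\log n$ at $p=\hat p$. Implicit constants are absolute unless a subscript says otherwise, and $n$ is large in terms of all constants. Unless stated otherwise, $p\ge n^{-2/3}/\log n$.

## 2. Cuts

A *cut* is a set $A\subseteq V$, and its *sides* are $A$ and $V\setminus A$. It is *$t$-balanced* if $\big||A|-n/2\big|\le tn$. A triple *crosses* $A$ if it meets both sides, and is *internal* otherwise. Let $c_G(A)$ be the number of edges of $G$ crossing $A$.

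For a nonempty family $\mathcal C$ of cuts, let $A^*=A^*(G)$ be the first maximiser of $c_G$ over $\mathcal C$, in some fixed order. The *$\mathcal C$-deficit* of $A\in\mathcal C$ is
$$\operatorname{def}_G(A)=c_G(A^*)-c_G(A).$$
When $\mathcal C$ consists of all cuts, we simply say *deficit*.

For every $p\gg n^{-2}$, Chernoff's inequality and a union bound show that whp
$$\Big|c_G(A)-\tfrac12|A|(n-|A|)(n-2)p\Big|\le n^2\sqrt p\qquad\text{for all }A. \tag{1}$$
If (1) holds, comparison with a bisection shows that a cut of deficit $d$ is $t$-balanced, where
$$t^2=O\Big(\frac d{n^3p}+\frac1{n\sqrt p}\Big). \tag{2}$$
In particular, for $p\ge n^{-2/3}/\log n$, cuts of deficit at most $4n$ are $\gamma$-balanced.

The next observation is essentially [5, Lemma 10.3].

**Lemma 2.** For each $A\in\mathcal C$, let $f_A(G)$ be nonincreasing in the triples crossing $A$ and nondecreasing in the internal triples. Then $\mathbb E f_{A^*}\le\max_{A\in\mathcal C}\mathbb Ef_A$. The same holds conditionally on $Q\subseteq G$, for any fixed $Q$.

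*Proof.* The event $A^*=A$ is preserved by adding a triple crossing $A$ and by deleting an internal one. Harris's inequality gives $\mathbb E[f_A\mathbf 1_{A^*=A}]\le\mathbb E[f_A]\,\mathbb P(A^*=A)$. Sum over $A$. The conditional measure is also a product measure, so the same proof applies to it. ∎

## 3. Pinning

Give each edge of $G$ a *tip*, chosen uniformly and independently among its three vertices. The other two vertices form its *base*. Tips serve only to ensure that different pairs use different edges. We regard them as part of $G$ when needed.

A pair inside one side of a cut is *rich* if it is the base of at least $(1-4\gamma)np/6$ edges inside that side. Otherwise it is *poor*. Pairs separated by the cut are neither.

**Lemma 3.** With probability at least $1-e^{-n}$, every $\gamma$-balanced cut has fewer than $\gamma n$ poor pairs.

*Proof.* Fix the cut and $k=\lceil\gamma n\rceil$ pairs inside its sides. The number of internal edges based on these pairs is a sum of independent indicators, with mean at least $(1-3\gamma)knp/6$. If all $k$ pairs are poor, this number is below $1-\gamma$ times its mean. By Chernoff's inequality, this has probability $\exp(-\Omega(\gamma^3n^2p))$. There are at most $2^nn^{2k}=e^{O(n)}$ choices, and $\gamma^3n^2p\gg n$. ∎

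**Lemma 4 (pinning).** Let $p\le\gamma$. Let $\mathcal C$ be a nonempty family of $\gamma$-balanced cuts, $P$ a set of pairs, and $d\ge0$ and $1\le r\le\gamma np$ integers. Consider the events

- $\mathcal E$: for some $A\in\mathcal C$ with $\operatorname{def}_G(A)\le d$, all pairs of $P$ are rich;
- $\mathcal E'$: every $B\in\mathcal C$ separates at most $(d+\operatorname{def}_G(B))/r$ pairs of $P$.

Then
$$\mathbb P(\mathcal E)\le\gamma^{-d}e^{O(\gamma r|P|)}\,\mathbb P(\mathcal E').$$
This remains true after conditioning on the states of any triples that contain no pair of $P$.

*Proof.* Put $s=r|P|$, and fix a list of $s$ bases in which each pair of $P$ occurs $r$ times. For each $G\in\mathcal E$, fix a witness $A$. Choose a list $S$ of $s$ distinct edges of $G$ that have the prescribed bases and are internal to $A$. By richness, there are at least $((1-10\gamma)np/6)^s$ choices.

Put $G'=G\setminus S$. Since $c_{G'}(A)=c_G(A)$, every $B\in\mathcal C$ satisfies
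$$c_S(B)=c_G(B)-c_{G'}(B)\le d+c_{G'}(A)-c_{G'}(B)\le d+\operatorname{def}_{G'}(B). \tag{3}$$
Each pair of $P$ separated by $B$ contributes $r$ to $c_S(B)$. Hence $G'\in\mathcal E'$.

Now fix $G'$ and count the lists $S$ that could have produced it. By (3), at most $d$ members of $S$ cross $A^*(G')$. So in all but at most $d$ positions, the tip lies on the same side of $A^*(G')$ as the smaller vertex of the base. Choosing the exceptional positions and then the tips gives at most
$$\sum_{i\le d}\binom si\Big(\frac{(1+2\gamma)n}2\Big)^s\le\gamma^{-d}(1+\gamma)^s\Big(\frac{(1+2\gamma)n}2\Big)^s$$
lists. Each list determines $G$, and $\mathbb P(G)=\mathbb P(G')\big(\frac p{3(1-p)}\big)^s$. Summing $\mathbb P(G)$ over all pairs $(G,S)$ therefore gives
$$\mathbb P(\mathcal E)\Big(\frac{(1-10\gamma)np}6\Big)^s\le\mathbb P(\mathcal E')\,\gamma^{-d}\Big(\frac{(1+\gamma)(1+2\gamma)np}{6(1-p)}\Big)^s,$$
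as required. Only triples containing a pair of $P$ were changed, so the conditional version follows too. ∎

## 4. Estimates for a fixed cut

A set of triples *covers* a family of hypergraphs if it contains an edge of each of them.

Let $(K_i)_{i\in I}$ be a nonempty family of $\ell$-edge hypergraphs on $V$, where $\ell\le6$ and repetitions are allowed. Put
$$\mu=|I|p^\ell,\qquad\rho=\max_i\sum_{j:\,K_j\cap K_i\ne\emptyset}p^{|K_j\setminus K_i|},$$
where the sum includes $j=i$. Janson's inequality ([10]; see [12, Theorem 1] for this form) bounds the probability that $G$ contains no $K_i$ by $e^{-\mu^2/\bar\Delta}$. Here $\bar\Delta$ is the sum of $p^{|K_i\cup K_j|}$ over all ordered pairs $(i,j)$ with $K_i\cap K_j\neq\emptyset$. Since $\bar\Delta\le\mu\rho$,
$$\mathbb P(G\text{ contains no }K_i)\le e^{-\mu/\rho}. \tag{4}$$

A standard thinning argument gives, for $0<\theta<1$,
$$\mathbb P(\text{the }K_i\text{ in }G\text{ have a cover of size at most }s)\le\theta^{-s}e^{-(1-\theta)^6\mu/\rho}. \tag{5}$$
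Indeed, delete each edge of $G$ independently with probability $\theta$. If such a cover exists, then with probability at least $\theta^s$ no $K_i$ survives. Now apply (4) at density $(1-\theta)p$.

**Extensions.** An *extension* of a triple $e$ is a set $K$ of six triples such that $K\cup\{e\}$ is a Fano plane. It is specified by a 4-set $T(K)$ disjoint from $e$ and one of the six bijections from $e$ to the perfect matchings of $T(K)$. Each vertex of $e$ forms a triple with each pair of its matching. Note that $K$ determines $e$.

An extension *crosses* $A$ if all its triples do. For $e\subseteq A$, this happens exactly when $|T(K)\cap A|\le1$. Suppose that $A$ is $t$-balanced and $D$ is a set of at most $tn$ vertices, where $\gamma\le t\le\delta$. Then the number of crossing extensions of $e\subseteq A$ with $T(K)\cap D=\emptyset$ is
$$(1+O(t))\cdot6\Big(\frac1{4!}+\frac1{3!}\Big)\Big(\frac n2\Big)^4=(1+O(t))\,\lambda p^{-6}. \tag{6}$$

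Let $Q$ be a nonempty set of triples with maximum vertex degree $\Delta$. An *extension of $Q$* is an extension of one of its members. For a set $J$ of triples, let $N(J)$ be the number of extensions of $Q$ containing $J$. We have
$$
\begin{array}{c|ccccc}
|J|&1&2&3,4&5&6\\ \hline
N(J)&O(\Delta n^2)&O(n^2)&O(n)&O(1)&\le1\\
N(J)\,p^{6-|J|}&O(\Delta n^2p^5)&O(x^2)&O(x)&O(x)&\le1
\end{array}\tag{7}
$$
For $|J|=1$, the member of $Q$ meets the given triple in one vertex. This leaves at most $3\Delta$ choices for that member, and two more vertices to choose. The other bounds hold because two, three and five lines of the Fano plane span at least five, six and seven points, respectively.

Consequently, for an absolute constant $C$, every family of distinct extensions of $Q$ has
$$\rho\le\rho_Q:=1+C(\Delta n^2p^5+x+x^2). \tag{8}$$

## 5. Above the threshold

In this section $p\ge(1+\varepsilon)\hat p$. The *link* of a vertex $v$ is the graph of pairs that form an edge with $v$. Call $G$ *typical* if it satisfies (1), the conclusion of Lemma 3, and the following:

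- **(T1)** Every link has maximum degree at most $2np$, and hence at most $n^2p$ pairs.
- **(T2)** Any three disjoint pairs lie together in at most $n^2p^3$ links.
- **(T3)** Every triple has at most $\lambda n^\delta$ extensions in $G$.

Whp $G$ is typical. Property (T1) follows from Chernoff's inequality. For (T2), use $\mathbb P(\mathrm{Bin}(n,p^3)\ge n^2p^3)\le(e/n)^{n^2p^3}$ and $n^2p^3\to\infty$.

For (T3), let $Y$ count the extensions in $G$ of a fixed triple, so that $\mathbb EY^k=\sum p^{|K_1\cup\dots\cup K_k|}$. Given $K_1,\dots,K_{i-1}$, there are $O_k(1)$ possibilities for the intersection $J$ of $K_i$ with their union. Each has $N(J)p^{6-|J|}=O(\lambda)$, by (7) or, for $J=\emptyset$, directly. Hence $\mathbb EY^k=O_k(\lambda^k)$. Markov's inequality with $k=\lceil4/\delta\rceil$ and a union bound give (T3).

### 5.1. High degrees

Here a plain union bound over cuts suffices.

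**Lemma 5.** For every $\eta>0$ there is $\kappa>0$ such that whp the following holds. Let $H\subseteq G$ be Fano-free, $A$ a cut, and $X$ a set of $k$ vertices, where $1\le k\le\kappa n$. Suppose that the $H$-link of every $v\in X$ has at least $\eta n^2p$ pairs inside each side of $A$. Then more than $4kn^2p$ edges of $G\setminus H$ cross $A$.

*Proof.* Fix $X$ and reveal the triples meeting it. We may assume that the links of its vertices obey (T1) and (T2). Fix $A$. For each $v\in X$, fix a subgraph $L_v$ of its link that avoids $X$ and has at least $\eta n^2p/2$ pairs inside each side.

Take $v\in X$ and three disjoint pairs of $L_v$, one inside $A$ and two inside $V\setminus A$. Complete the three resulting edges through $v$ to a Fano plane in a fixed way, and let $K$ consist of its other four lines. These lines avoid $X$. Each meets all three pairs, so it crosses $A$. The family of all such $K$, indexed by $v$ and the pairs, has
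$$\mu=\Omega\big(k(\eta n^2p)^3p^4\big).$$

One given line lies in $O(k(np)^3)$ members: choose $v$ and then the partners in $L_v$ of its three vertices. Two given lines determine five vertices, so they lie in $O(knp)$ members. Three or four lines determine all six vertices, so by (T2) they lie in $O(n^2p^3)$ members. Thus
$$\rho=O(kn^3p^6+knp^3+n^2p^3)=O(\kappa n^4p^6),\qquad \mu/\rho=\Omega(\eta^3kn^2p/\kappa).$$
Apply (5) with $\theta=1/2$. For small $\kappa\le\eta/4$, the members contained in $G$ have a cover of size at most $4kn^2p$ with probability at most $e^{-2kn^2p}$. There are at most $n^k2^n2^{kn^2p}\le e^{kn^2p}$ choices of $X$, $A$ and $(L_v)$. Summing over $k$, whp no choice admits such a cover.

Given $H$, let $L_v$ be the $H$-link of $v$ without the pairs meeting $X$. This removes at most $2knp\le\eta n^2p/2$ pairs. Since $H$ is Fano-free, the crossing edges of $G\setminus H$ form a cover. So there are more than $4kn^2p$ of them. ∎

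### 5.2. Low degrees

Put $\Delta_0=\lfloor\delta n^2p/\log n\rfloor$, and note that $\Delta_0>n$. Let $Q$ be a set of $q\ge1$ triples with maximum degree $\Delta\le\Delta_0$, and let $V(Q)$ be their union. Call $Q$ *dangerous* if $Q\subseteq G$ and there is a $\delta$-balanced cut $A\supseteq V(Q)$ such that:

- **(D1)** The extensions of $Q$ in $G$ that cross $A$ have a cover of size at most $\delta^2q\log n$.
- **(D2)** If $q\le n$, then $A$ has deficit at most $4q$.

**Lemma 6.** Whp no $Q$ is dangerous.

*Proof.* Fix $Q$, and write $\mathbb P_Q$ for probability conditioned on $Q\subseteq G$. Put $\Lambda=q\lambda/\rho_Q$. Since $\Delta\le\Delta_0$ and $x\ge n^{-1/3}$,
$$q/\Lambda=1/\lambda+O(\delta/\log n).$$
The ratio $\lambda/\log(n^3p)$ increases with $p$, so it is at least $(1+\varepsilon)^6-o(1)$. As $(1+\varepsilon)^{-6}<1-\varepsilon$ and $\delta$ is small,
$$2q\log n\le q\log(n^3p)\le(1-\varepsilon)\Lambda. \tag{9}$$

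We will show that
$$\mathbb P_Q(G\text{ is typical and }Q\text{ is dangerous})\le e^{-(1-O(\delta))\Lambda}. \tag{10}$$
For small $\delta$, (9) bounds the right side by $(n^3p)^{-q}n^{-\varepsilon q}$. Multiplying by $p^q$ and summing over $Q$ then gives at most $\sum_{q\ge1}n^{-\varepsilon q}=o(1)$, which proves the lemma.

Let $A\supseteq V(Q)$ be $\delta$-balanced and let $D$ be a set of at most $\delta n$ vertices. Let $\mathcal B(A,D)$ be the event that the extensions $K\subseteq G$ of $Q$ that cross $A$ and satisfy $T(K)\cap D=\emptyset$ have a cover of size at most $\delta^2q\log n$. This event is decreasing and depends only on triples crossing $A$. By (5) with $\theta=\delta$, together with (6), (8) and (9),
$$\mathbb P_Q(\mathcal B(A,D))\le\delta^{-\delta^2q\log n}e^{-(1-O(\delta))\Lambda}\le e^{-(1-O(\delta))\Lambda}. \tag{11}$$
If $\Lambda\ge n/\delta$, a union bound over all cuts, with $D=\emptyset$, proves (10).

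Assume therefore that $\Lambda<n/\delta$. In the identity $q\lambda=\Lambda\rho_Q$, the term $C\Lambda\Delta n^2p^5$ is $o(q\lambda)$, because $\Delta\le q$ and $\Lambda\ll n^2p$. Hence $q\lambda=O(\Lambda(1+x^2))$. Since $\lambda=\frac5{64}nx^3$, this forces $x=O_\delta(1)$. Using (9) as well, we obtain
$$q=o(n),\qquad p\le\gamma,\qquad q\lambda=O_\delta(\Lambda). \tag{12}$$

*Step 1: choose anchors.* Take distinct $a,b\notin V(Q)$. Let $\mathcal E_{ab}$ be the event that $G$ is typical and $Q$ is dangerous, with a witness $A$ such that $a\in A$, $b\notin A$, and neither $a$ nor $b$ lies in a poor pair.

In a typical $G$, every witness is $\gamma$-balanced by (D2) and (2). Its poor pairs therefore span at most $2\gamma n$ vertices, so each side offers at least $n/3$ anchors. Thus the event in (10) implies at least $n^2/9$ of the events $\mathcal E_{ab}$, and its probability is at most $9\max_{a,b}\mathbb P_Q(\mathcal E_{ab})$.

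Fix $a$ and $b$. Let $\mathcal C$ be the family of $\gamma$-balanced cuts that contain $V(Q)\cup\{a\}$ but not $b$. Below, $A^*$ refers to this family.

*Step 2: pin.* Condition on the hypergraph $G^-\supseteq Q$ induced by $G$ on $V\setminus\{a,b\}$. Let $W$ be the union of the sets $T(K)$ over all extensions $K\subseteq G^-$ of $Q$. We may assume $|W|\le4q\lambda n^\delta$, since otherwise (T3) fails and $\mathcal E_{ab}$ is impossible.

Call $U\subseteq W$ *bad* if the extensions $K\subseteq G^-$ of $Q$ with $|T(K)\cap U|\le1$ have a cover of size at most $\delta^2q\log n$. Both $W$ and its bad subsets are determined by $G^-$. For each bad $U$, apply Lemma 4 with
$$P=\{au:u\in U\}\cup\{bw:w\in W\setminus U\},\qquad d=4q,\qquad r=\lceil\log n\rceil.$$
By (9) and (12), the factor in that lemma is at most
$$\Gamma:=\exp\big(8\delta q\log n+O(n^{-\delta}q\lambda\log n)\big)=e^{O(\delta\Lambda)}.$$

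If $\mathcal E_{ab}$ holds with witness $A$, then $U=A\cap W$ is bad, and the event $\mathcal E$ of Lemma 4 holds for this $U$. Also, $A^*$ separates exactly $|U\triangle(A^*\cap W)|$ pairs of $P$. Therefore
$$
\begin{aligned}
\mathbb P(\mathcal E_{ab}\mid G^-)&\le\Gamma\sum_{U\text{ bad}}\mathbb P\big(|U\triangle(A^*\cap W)|\le d/r\ \big|\ G^-\big)\\
&\le\Gamma\sum_{D\subseteq V,\ |D|\le d/r}\mathbb P\big(\mathcal B(A^*,D\cup\{a,b\})\ \big|\ G^-\big).
\end{aligned}
$$
For the second inequality, substitute $D=U\triangle(A^*\cap W)$. If $K\subseteq G$ is an extension of $Q$ and $T(K)$ avoids $D\cup\{a,b\}$, then $K\subseteq G^-$ and $T(K)\cap U=T(K)\cap A^*$. So a cover showing that $U$ is bad also witnesses $\mathcal B(A^*,D\cup\{a,b\})$.

*Step 3: apply Harris's inequality.* Average over $G^-$. By Lemma 2 and (11), each term of the last sum becomes at most $e^{-(1-O(\delta))\Lambda}$. There are at most $(n+1)^{d/r}=e^{O(q)}=e^{o(\Lambda)}$ terms. This proves (10). ∎

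### 5.3. Proof of Theorem 1, part 1

Put $\eta=\delta^3/14$, take $\kappa$ from Lemma 5, and let $\beta\le\kappa\eta/3$ be a sufficiently small positive constant. Assume that $G$ is typical and satisfies the conclusions of the stability theorem and of Lemmas 5 and 6.

Suppose that a largest Fano-free $H\subseteq G$ is not bipartite. Let $A$ maximise $c_H$, and let $m\ge1$ be the number of internal edges of $H$. Exchanging the sides if necessary, assume $|H[A]|\ge m/2$. Let $M$ be the set of crossing edges of $G\setminus H$. Since
$$c_G(A)-|M|+m=|H|\ge\max_Bc_G(B),$$
both $|M|$ and the deficit of $A$ in $G$ are at most $m$. By (1) and the stability theorem, $m\le\beta n^3p$. So $A$ is $\delta$-balanced by (2).

Let $X$ be the set of vertices of degree at least $\eta n^2p$ in $H[A]$. Then $|X|\le3\beta n/\eta\le\kappa n$. The $H$-link of each $v\in X$ also has at least $\eta n^2p$ pairs inside $V\setminus A$, since otherwise moving $v$ would increase $c_H$. Lemma 5 gives $4|X|n^2p\le|M|\le m$, which is also true if $X$ is empty. By (T1), at most $m/4$ edges meet $X$. Hence $|H[A\setminus X]|\ge m/4$.

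Let $Q$ be a maximal subhypergraph of $H[A\setminus X]$ with maximum degree at most $\Delta_0$, and put $q=|Q|\ge1$. Every other edge of $H[A\setminus X]$ contains one of the at most $3q/\Delta_0$ vertices of $Q$-degree $\Delta_0$. Therefore
$$m\le4\Big(q+\frac{3q}{\Delta_0}\,\eta n^2p\Big)\le\delta^2q\log n.$$
As $H$ is Fano-free, $M$ covers all crossing extensions of $Q$ in $G$. This gives (D1). If $q\le n$, no vertex has $Q$-degree $\Delta_0$, so $m\le4q$. This gives (D2). Thus $Q$ is dangerous, a contradiction. ∎

## 6. Below the threshold

First let $n^{-2}\ll p<n^{-2/3}/\log n$. The expected number of Fano planes in $G$ is at most $n^7p^7=o(n^3p)$. Deleting an edge from each, we whp obtain a Fano-free subhypergraph with $(1-o(1))n^3p/6$ edges. By (1), bipartite subhypergraphs have at most $(1+o(1))n^3p/8$ edges. This settles that range.

Now let $n^{-2/3}/\log n\le p\le(1-\varepsilon)\hat p$. Then $\lambda\le(1-\varepsilon)\frac73\log n$, so
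$$z:=n^3p\,e^{-\lambda}/48\to\infty.$$
Let $\mathcal C$ be the family of all $\gamma$-balanced cuts. By (2), whp $A^*$ is a maximum cut of $G$.

Let $Z_A$ count the edges of $G[A]$ that have no extension in $G$ crossing $A$, and put $Z=Z_{A^*}$. Adding an edge counted by $Z$ to the edges crossing $A^*$ creates no Fano plane. If $A^*$ is a maximum cut, the result is larger than every bipartite subhypergraph. So it suffices to show that $Z>0$ whp. Since $\mathbb P(Z>0)\ge(\mathbb EZ)^2/\mathbb EZ^2$, this follows from the two bounds
$$\mathbb EZ^2\le(1+o(1))z^2,\qquad\mathbb EZ\ge(1-o(1))z. \tag{13}$$

### 6.1. The second moment

Fix $A\in\mathcal C$ and a set $Q$ of $q\in\{1,2\}$ triples inside $A$. Here $\rho_Q=1+O(n^{-1/4})$. By (4) and (6), all members of $Q$ are counted by $Z_A$ with probability at most $p^qe^{-q\lambda+o(1)}$. There are $(1+o(1))n^3/48$ triples inside $A$, so $\mathbb EZ_A^2\le(1+o(1))(z+z^2)$. Lemma 2 with $f_A=Z_A^2$ gives the first bound in (13).

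### 6.2. The first moment

Call two vertices *$r$-equivalent* if no cut in $\mathcal C$ of $\mathcal C$-deficit less than $r$ separates them. A vertex is *$r$-stable* if its equivalence class has more than $n/3$ vertices. Two such classes cannot fit in one side of a cut in $\mathcal C$. Hence all cuts of $\mathcal C$-deficit less than $r$ induce the same unordered partition of the $r$-stable vertices.

The next lemma plays the role of the rigidity theorems of [7, 9].

**Lemma 7.** For $1\le r\le\log^3n$, a given vertex $u$ fails to be $r$-stable with probability $O(\gamma r)$.

*Proof.* Apply Lemma 4 with $P=\{uv\}$ and $d=0$. By symmetry, $\mathbb P(\mathcal E)$ is the same for all pairs $uv$. By Lemma 3, with probability at least $1-e^{-n}$ the cut $A^*$ has at least $n^2/4-n$ rich pairs. So $\mathbb P(\mathcal E)\ge\frac12-O(1/n)$.

The event $\mathcal E'$ says that $u$ and $v$ are $r$-equivalent. Hence the size $R$ of the class of $u$ satisfies $\mathbb ER\ge(\frac12-O(\gamma r))n$. Now apply Markov's inequality to the nonnegative variable $(\frac12+\gamma)n-R$. ∎

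Put $r=\lceil7\log^2n\rceil$ and forget the tips. Call a triple $e$ *tame* if:

- $e\notin G$;
- $e$ has at most $\log^2n$ extensions in $G$, and they are pairwise edge-disjoint;
- all vertices of $e$ and of these extensions are $r$-stable.

Each triple is tame with probability $1-o(1)$. Indeed, its expected number of extensions is $O(\lambda)=O(\log n)$. The expected number of pairs of them sharing an edge is $O(\lambda(\rho_{\{e\}}-1))=o(1)$.

For the last condition, Lemma 7 handles the vertices of $e$. For a fixed extension $K$, the law of $G$ given $K\subseteq G$ is that of $G\cup K$. Adding $K$ changes every $\mathcal C$-deficit by at most 6, so a vertex that is $(r+6)$-stable in $G$ is $r$-stable in $G\cup K$. By Lemma 7, the expected number of extensions of $e$ in $G$ containing a vertex that is not $r$-stable is therefore $O(\lambda\gamma r)=o(1)$.

It follows that
$$\mathbb E\,\big|\{e\subseteq A^*: e\text{ is tame}\}\big|\ge(1-o(1))\,n^3/48. \tag{14}$$

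Given $G$ and a tame $e\subseteq A^*$, let $\mathcal K$ be the family of extensions of $e$ in $G$ that cross $A^*$. Put
$$G'=(G\cup\{e\})\setminus\bigcup\mathcal K.$$
This changes fewer than $r$ triples, all consisting of $r$-stable vertices. So all cuts of $\mathcal C$-deficit less than $r$ change size by the same amount, and no other cut in $\mathcal C$ can catch up with $A^*$. Thus $A^*(G')=A^*(G)$, and $e$ is counted by $Z(G')$.

Conversely, $(G',e)$ determines $A^*$, and $G$ is then determined by $\mathcal K$. This is a subfamily of the $N=(1+O(\gamma))\lambda p^{-6}$ possible crossing extensions of $e$. Its members are edge-disjoint, so
$$\mathbb P(G)\le p^{-1}\Big(\frac p{1-p}\Big)^{6|\mathcal K|}\,\mathbb P(G').$$
The total probability of all $G$ leading to $(G',e)$ is therefore at most
$$p^{-1}\bigg(1+\Big(\frac p{1-p}\Big)^6\bigg)^N\mathbb P(G')\le p^{-1}e^{\lambda+o(1)}\,\mathbb P(G').$$
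Summing over $(G',e)$ and using (14), we get
$$(1-o(1))\,n^3/48\le p^{-1}e^{\lambda+o(1)}\,\mathbb EZ.$$
This is the second bound in (13), and completes the proof of Theorem 1. ∎
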